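\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\\}

\begin{document}
\title[Averaging for subsolutions and H\"older regularity]{Velocity averaging for subsolutions and a short proof of H\"older regularity for kinetic Fokker-Planck equations with general transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zhu's local boundedness and H\"older estimates for kinetic Fokker-Planck equations with rough coefficients and transport operator $\partial_t+b(v)\cdot\nabla_x$. The main observation is that the Fourier multiplier behind velocity averaging can be chosen to preserve positivity, so that it provides a test function for subsolutions. The resulting inequality drives both De~Giorgi's iteration and the decay of oscillation. The proof uses no fundamental solution, comparison principle, kinetic trajectories or compactness. It also allows less integrable sources, and the H\"older estimate holds for Lipschitz $b$.
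\end{abstract}
\maketitle

\section{Introduction}
We study the equation
\begin{equation}\label{FP}
(\partial_t+b(v)\cdot\nabla_x)f={\rm div}_v(A\nabla_vf)+B\cdot\nabla_vf+s
\end{equation}
in $Q_1:=(-1,0]\times B_1\times B_1\subset\R\times\R^{d_1}\times\R^{d_2}$. The symmetric matrix $A$, the vector $B$ and the source $s$ are measurable functions of $(t,x,v)$, and
\begin{equation}\label{H}
0<\lambda I\le A\le\Lambda I,\qquad |B|\le\Lambda.
\end{equation}
Two nondegeneracy conditions on $b:B_1\to\R^{d_1}$ will be used. The first asks that, for some $K>0$ and $\alpha\in(0,1]$,
\begin{equation}\label{nond}
\big|\{v\in B_1:|\mu+b(v)\cdot\nu|\le\epsilon\}\big|\le K\epsilon^\alpha
\qquad\text{for all }\mu\in\R,\ \nu\in\mathbb{S}^{d_1-1},\ \epsilon>0.
\end{equation}
The second is scale invariant. It asks that, for the same $\mu,\nu,\epsilon$,
\begin{equation}\label{N}
\big|\{v\in B_r(v_0):|\mu+b(v)\cdot\nu|\le\epsilon\}\big|\le Kr^{d_2-1}\epsilon
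\qquad\text{whenever }B_{2r}(v_0)\subset B_1.
\end{equation}

\subsection{Main results}
A \emph{weak solution} is a function $f$ with $f,\nabla_vf\in L^2$ that satisfies \eqref{FP} in the sense of distributions. A \emph{subsolution} satisfies it with $\le$ in place of $=$. These classes contain the ones used in \cite{Zhu}. Put $Q_{\rm int}:=(-\frac12,0]\times B_{1/2}\times B_{1/2}$ and
\begin{equation}\label{pN}
p:=1+\frac{d_2}{2}+\frac{2d_2}{\alpha},\qquad N=N_\alpha:=(1+d_1)p+d_2.
\end{equation}

\begin{theorem}[local boundedness]\label{bdd}
Assume \eqref{H}, \eqref{nond}, $\|b\|_{L^\infty(B_1)}+\|Db\|_{L^2(B_1)}\le\Lambda$, and $s\in L^q(Q_1)$ with $q>N_\alpha$. Then every subsolution to \eqref{FP} in $Q_1$ satisfies
\[
\sup\nolimits_{Q_{\rm int}}f^+\le C\big(\|f^+\|_{L^2(Q_1)}+\|s\|_{L^q(Q_1)}\big),
\]
with $C$ depending only on $\lambda,\Lambda,d_1,d_2,K,\alpha,q$.
\end{theorem}

\begin{theorem}[H\"older regularity]\label{regularity}
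Assume \eqref{H}, \eqref{N}, $\|b\|_{L^\infty(B_1)}+\|Db\|_{L^\infty(B_1)}\le\Lambda$, and $s\in L^q(Q_1)$ with $q>N_1$. Then every weak solution to \eqref{FP} in $Q_1$ satisfies
\[
\|f\|_{C^\beta(Q_{\rm int})}\le C\big(\|f\|_{L^2(Q_1)}+\|s\|_{L^q(Q_1)}\big),
\]
with $\beta\in(0,1)$ and $C$ depending only on $\lambda,\Lambda,d_1,d_2,K,q$.
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1 and~1.2 of \cite{Zhu}. The first of those requires $q>\frac{(4+\alpha)(4+d_2)}{2\alpha}(1+d_1+d_2)$. This threshold exceeds $N_\alpha$, because $\frac{(4+\alpha)(4+d_2)}{2\alpha}>p>1$. The second requires $d_1=d_2=d$, $b\in C^1$ and $q>(1+2d)^2$, and its constants depend on the modulus of continuity of $Db$. In that case $(1+2d)^2-N_1=\frac12d(3d-1)>0$.
\end{remark}

\subsection{Related work and contributions}
For $b(v)=v$, boundedness is due to Pascucci and Polidoro \cite{PP} and H\"older continuity to Wang and Zhang \cite{WZ}. Golse, Imbert, Mouhot and Vasseur \cite{GIMV} gave a proof by velocity averaging, which Zhu \cite{Zhu} extended to general $b$. Zhu's argument dominates a subsolution by the solution of an auxiliary boundary value problem, and applies to the latter an averaging lemma, a transfer of regularity and the fractional Sobolev embedding. Continuity then comes from an intermediate value lemma, proved by compactness and linearization of $b$. We know of no other proof under these hypotheses.

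The theory for $b(v)=v$ has since been shortened considerably; see the notes \cite{BM}. The proofs of Guerand and Imbert \cite{GI} and of Guerand and Mouhot \cite{GM} use the Kolmogorov fundamental solution. Kinetic trajectories, introduced in \cite{GM} and refined in \cite{NZ,ADGLMR}, replace it entirely in the work of Dietert, Mouhot, Niebel and Zacher \cite{DMNZ}; see also \cite{Ni}. These constructions use the linearity of $b$. Dietert and Hirsch \cite{DH} treat general smooth vector fields, taking estimates for a smooth comparison problem and its dual as hypotheses.

Here the Sobolev and Poincar\'e steps of those proofs are replaced by two explicit test functions. The first (Lemma~\ref{VA}) shows that a nonnegative subsolution has little energy at high frequencies in $(t,x)$. The second (Lemma~\ref{cone}) shows that a smoothed velocity average is almost nonincreasing along a cone of directions. Beyond these we need only Plancherel's theorem, positivity of the Poisson kernel, and the ordinary Poincar\'e inequality in $v$. The price is that $N$ is larger than the exponent suggested by scaling when $b(v)=v$. We do not address Harnack inequalities.

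Several ingredients are borrowed. Separating velocities according to the size of the transport symbol goes back to \cite{GLPS,DPL}. Resolvent multipliers appear in \cite{PS,Bo}, and a frequency-dependent parameter combined with mollification in $v$ is Bouchut's device \cite{Bo}. The frequency splitting in Corollary~\ref{FK} is Nash's \cite{Na}, and the iteration is De~Giorgi's \cite{DG}. The logarithmic transform of Nash and Moser \cite{Na,Mo} was used for kinetic equations in \cite{WZ,GI,DH}. Velocity weights with prescribed moments are used in the Poincar\'e inequality of \cite{AAMN}. Paying for a mollification in $x$ with a small amount of regularity of subsolutions is an idea of \cite{GM}. What we have not found in the literature is the positivity argument in Lemma~\ref{VA}, and the nonnegative weights of Lemma~\ref{cone} that make the linearization of $b$ unnecessary.

\subsection{Motivation and background}
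Nonlinear fields such as the relativistic velocity $b(v)=v/\sqrt{1+|v|^2}$ come with no explicit fundamental solution, which makes Fourier analysis the natural tool. Averaging lemmas divide by $m\pm{\rm i}(\tau+b(v)\cdot\xi)$, where $m$ grows with the frequency $(\tau,\xi)$. A general Fourier multiplier does not respect inequalities, and this is why \cite{GIMV,Zhu} first pass from a subsolution to a solution. If $m$ is an affine function of $|(\tau,\xi)|$, however, the multiplier is a superposition of translations and Poisson kernels. It then respects inequalities, and the detour is unnecessary.

\subsection{Notation}
We write $y=(t,x)\in\R^n$ with $n=1+d_1$, and set
\[
a(v):=(1,b(v)),\qquad T:=a(v)\cdot\nabla_y,\qquad \Omega_R:=(-R,0]\times B_R,\qquad \cC_R:=\Omega_R\times B_R.
\]
Thus $\cC_1=Q_1$ and $\cC_{1/2}=Q_{\rm int}$. A constant is \emph{universal} if it depends only on $\lambda,\Lambda,d_1,d_2,K,\alpha,q$, and $X\lesssim Y$ means $X\le CY$ with $C$ universal. Further dependence is shown by a subscript. An unlabelled norm $\|\cdot\|$ is the $L^2$ norm in all variables. Suprema and oscillations are essential ones. Since $a$ is bounded, our distributional inequalities may be tested against nonnegative compactly supported $H^1$ functions.

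\subsection{Organization of the paper}
Section~\ref{sectionva} contains the averaging lemma, Section~\ref{sectionbdd} the proof of Theorem~\ref{bdd}, and Section~\ref{sectionholder} the proof of Theorem~\ref{regularity}. The hypotheses of Theorem~\ref{bdd} on $A,B,b,q$ are in force until \S\ref{zoom}.

\section{Velocity averaging}\label{sectionva}
In this section $u,g_0,g_1$ are square integrable with compact support in $\R^n\times B_1$, and
\begin{equation}\label{sub}
u\ge0,\qquad Tu\le{\rm div}_vg_1+g_0\quad\text{in }\R^n\times B_1,\qquad
\cE:=\|\nabla_vu\|+\|g_1\|+\|g_0\|<\infty.
\end{equation}
A hat denotes the unitary Fourier transform $y\mapsto\zeta=(\tau,\xi)$. For $\delta\in(0,1]$ let $w:=u*_v\rho_\delta\ge0$, where $\rho_\delta$ is a standard nonnegative mollifier supported in $B_\delta\subset\R^{d_2}$. Then $\|u-w\|\le\delta\|\nabla_vu\|$, and Young's inequality gives, for each $\zeta$,
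\begin{equation}\label{young}
\|\hat w\|_{L^2_v}\le\|\hat u\|_{L^2_v},\qquad
\delta\|\nabla_v\hat w\|_{L^2_v}+\delta^{d_2/2}\|\hat w\|_{L^\infty_v}\lesssim\|\hat u\|_{L^2_v},\qquad
\delta^{d_2/2}\|\hat w\|_{L^2_v}\lesssim\|u\|_{L^1}.
\end{equation}

\subsection{Averaging for subsolutions}
\begin{lemma}\label{VA}
If \eqref{sub} holds, then for every $\delta\in(0,1]$,
\[
\iint_{|\zeta|\ge\delta^{-p}}|\hat u|^2\dif\zeta\dif v\lesssim\delta\,\cE\,\|u\|.
\]
\end{lemma}

\begin{proof}
Let $c\in(0,\frac1{16}]$ be a universal constant, to be fixed in Step~2, and put
\[
\Gamma:=\delta^{-p},\qquad\eta:=c\,\delta^{d_2/\alpha},\qquad m:=\eta(\Gamma+|\zeta|),\qquad\ell:=a(v)\cdot\zeta.
\]

\step{1}{A nonnegative test function.}
Define $\varphi$ on $\R^n\times B_1$ by
\[
\hat\varphi:=\frac{\hat w}{m-{\rm i}\ell}=\int_0^\infty e^{-\sigma\eta\Gamma}\,e^{-\sigma\eta|\zeta|}\,e^{{\rm i}\sigma a(v)\cdot\zeta}\,\hat w\dif\sigma.
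\]
The multiplier $e^{-\sigma\eta|\zeta|}$ is convolution in $y$ with a Poisson kernel, and $e^{{\rm i}\sigma a(v)\cdot\zeta}$ is a translation in $y$. Hence $\varphi\ge0$.

\step{2}{Damping of high frequencies.}
We claim that
\begin{equation}\label{damp}
\|m\hat\varphi\|_{L^2_v}\le\|\hat u\|_{L^2_v}\quad\text{for all }\zeta,\qquad
\|m\hat\varphi\|_{L^2_v}\le\tfrac12\|\hat u\|_{L^2_v}\quad\text{for }|\zeta|\ge\Gamma.
\end{equation}
The first bound is immediate. For the second, let $Z:=\{v\in B_1:|\ell|\le4m\}$. On $Z$ we have $|\tau+b\cdot\xi|\le8\eta|\zeta|\le|\zeta|/2$. So either $Z$ is null or $|\zeta|\le2(1+\Lambda)|\xi|$, and \eqref{nond} gives
\[
|Z|\le K\big(16(1+\Lambda)\eta\big)^\alpha\lesssim c^\alpha\delta^{d_2}.
\]
Outside $Z$ we have $|m\hat\varphi|\le|\hat w|/4$. By \eqref{young},
\[
\|m\hat\varphi\|_{L^2_v}\le\tfrac14\|\hat w\|_{L^2_v}+|Z|^{1/2}\|\hat w\|_{L^\infty_v}\le\big(\tfrac14+Cc^{\alpha/2}\big)\|\hat u\|_{L^2_v},
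\]
with $C$ independent of $c$. Fixing $c$ small proves \eqref{damp}.

\step{3}{Testing the inequality.}
By the choice of $p$,
\[
\frac1m\le\frac1{\eta\Gamma}\lesssim\delta^2,\qquad\frac{|\zeta|}{m^2}\le\frac1{\eta^2\Gamma}\lesssim\delta^{1+d_2/2}.
\]
Together with \eqref{young}, this yields
\[
\|\hat\varphi\|_{L^2_v}+\|\nabla_v\hat\varphi\|_{L^2_v}
\le\frac{\|\hat w\|_{L^2_v}+\|\nabla_v\hat w\|_{L^2_v}}{m}+\frac{|\zeta|}{m^2}\|Db\|_{L^2}\|\hat w\|_{L^\infty_v}
\lesssim\delta\|\hat u\|_{L^2_v}.
\]
Also $|\zeta\hat\varphi|\le|\hat w|/\eta$, so $\varphi\in H^1(\R^n\times B_1)$. Since $u,g_0,g_1$ have compact support, we may test \eqref{sub} against $\varphi$, which gives
\[
-\int u\,T\varphi\le\|g_1\|\|\nabla_v\varphi\|+\|g_0\|\|\varphi\|\lesssim\delta\,\cE\|u\|.
\]
On the other hand, the Fourier transform of $-T\varphi$ is $\hat w-m\hat\varphi$. By Plancherel's theorem and \eqref{damp},
\[
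-\int u\,T\varphi\ge\int uw-\|u\|^2+\frac12\iint_{|\zeta|\ge\Gamma}|\hat u|^2
\ge-\delta\,\cE\|u\|+\frac12\iint_{|\zeta|\ge\Gamma}|\hat u|^2.\qedhere
\]
\end{proof}

\subsection{Small supports and small translations}
\begin{corollary}\label{FK}
If \eqref{sub} holds and $\gamma:=1/(2p+1)$, then
\begin{align}
\|u\|&\lesssim|\{u>0\}|^{1/N}\cE,\label{fk}\\
\|u(\cdot+h,\cdot)-u\|&\lesssim|h|^\gamma\cE\qquad\text{for }h\in\R^n,\ |h|\le1.\label{transl}
\end{align}
\end{corollary}

\begin{proof}
Write $u=(u-w)+w$ and split $w$ at the frequency $\delta^{-p}$. We use Lemma~\ref{VA} for the high frequencies and the last bound in \eqref{young} for the low ones. As $N=np+d_2$, we find
\[
\|u\|\lesssim\delta\cE+(\delta\cE\|u\|)^{1/2}+\delta^{-N/2}\|u\|_{L^1}.
\]
Absorbing the middle term and using the Cauchy-Schwarz inequality,
\[
\|u\|\le C\delta\cE+C\delta^{-N/2}|\{u>0\}|^{1/2}\|u\|.
\]
This also holds for $\delta>1$, because $\|u\|\lesssim\cE$ by the Poincar\'e inequality in $H^1_0(B_1)$. For $u\ne0$, the choice $\delta^N=4C^2|\{u>0\}|$ gives \eqref{fk}.

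Next, $|e^{{\rm i}h\cdot\zeta}-1|\le\min(|h||\zeta|,2)$. Lemma~\ref{VA} and $\|u\|\lesssim\cE$ therefore bound the left side of \eqref{transl} by $C(|h|\delta^{-p}+\delta^{1/2})\cE$. Take $\delta=|h|^{2\gamma}$.
\end{proof}

\section{Local boundedness}\label{sectionbdd}
\subsection{Energy estimates}
The next two lemmas are standard. We include the proofs, in a form that reaches the top $t=0$ of the cylinder. Let $0<R\le1$. A \emph{cut-off} for $\cC_R$ is a nonnegative function in $C_c^\infty((-R,\infty)\times B_R\times B_R)$. Integrals in this subsection are over $\cC_R$.

\begin{lemma}\label{chain}
Let $f$ be a subsolution in $\cC_R$ with values in a closed interval $I$. Let $\chi\in C^2(I)$ satisfy $\chi,\chi',\chi''\ge0$, with $\chi''$ bounded. Then, for every cut-off $\phi$,
\begin{equation}\label{chainrule}
\int\phi\,\chi''(f)A\nabla_vf\cdot\nabla_vf
\le\int\Big[\chi(f)T\phi-A\nabla_v\chi(f)\cdot\nabla_v\phi+\phi\big(B\cdot\nabla_v\chi(f)+\chi'(f)s\big)\Big].
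\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is supported in $\{t<0\}$. Let a subscript $\epsilon$ denote mollification in $y$, which commutes with $T$. Near the support of $\phi$, the function $f_\epsilon$ belongs to $H^1$, takes values in $I$, and satisfies
\[
Tf_\epsilon\le{\rm div}_v(A\nabla_vf)_\epsilon+(B\cdot\nabla_vf+s)_\epsilon.
\]
Test against $\phi\chi'(f_\epsilon)$ and use $\chi'(f_\epsilon)Tf_\epsilon=T\chi(f_\epsilon)$. As $\epsilon\to0$, we have $\chi(f_\epsilon)\to\chi(f)$ in $L^1_{\rm loc}$, while $\chi'(f_\epsilon)$ and its $v$-gradient converge in $L^2_{\rm loc}$. This gives \eqref{chainrule}.

For a general cut-off, apply this to $\phi\,\vartheta_j(t)$, where the $\vartheta_j$ are smooth, nonincreasing, supported in $\{t<0\}$, and $0\le\vartheta_j\uparrow\one_{t<0}$. The additional term $\int\chi(f)\phi\,\vartheta_j'$ on the right is nonpositive and can be dropped before letting $j\to\infty$.
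\end{proof}

\begin{lemma}\label{local}
Let $f$ be a subsolution in $\cC_R$ and $0<r<R$. There are $u,g_0,g_1$ as in Section~\ref{sectionva} such that $u=f^+$ in $\cC_r$, $\{u>0\}\subset\{f>0\}\cap\cC_R$, and
\[
\cE\lesssim(R-r)^{-2}\big(\|f^+\|_{L^2(\cC_R)}+\|s\one_{f>0}\|_{L^2(\cC_R)}\big).
\]
\end{lemma}

\begin{proof}
Put $F:=f^+$ and $S:=|s|\one_{f>0}$, both extended by zero outside $\cC_R$. Take $\chi_j$ as in Lemma~\ref{chain}, vanishing on $(-\infty,0]$, with $\chi_j'\uparrow\one_{(0,\infty)}$. Apply \eqref{chainrule} to $\chi_j$, dropping the left side, and to the primitive $\int_0^{\,\cdot}\chi_j$. By dominated convergence, for every cut-off $\Phi$,
\begin{align}
0&\le\int\big[F\,T\Phi-A\nabla_vF\cdot\nabla_v\Phi+\Phi(B\cdot\nabla_vF+S)\big],\label{first}\\
\lambda\int\Phi|\nabla_vF|^2&\le\int\big[\tfrac12F^2T\Phi-FA\nabla_vF\cdot\nabla_v\Phi+\Phi F(B\cdot\nabla_vF+S)\big].\label{second}
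\end{align}
Fix a cut-off $\phi\le1$ with $\phi=1$ in $\cC_r$ and $|\nabla_{y,v}\phi|\lesssim(R-r)^{-1}$. Taking $\Phi=\phi^2$ in \eqref{second} and using Young's inequality, we get
\[
\|\phi\nabla_vF\|\lesssim(R-r)^{-1}\|F\|+\|S\|.
\]
Taking $\Phi=\phi^2\varphi$ in \eqref{first}, with $0\le\varphi\in C_c^\infty(\R^n\times B_1)$ arbitrary, gives \eqref{sub} for
\[
u=\phi^2F,\qquad g_1=\phi^2A\nabla_vF,\qquad g_0=2\phi F\,T\phi+(\phi B-2A\nabla_v\phi)\cdot\phi\nabla_vF+\phi^2S.
\]
The bound on $\cE$ follows from the last two displays.
\end{proof}

\subsection{De Giorgi's iteration}
\begin{proof}[Proof of Theorem~\ref{bdd}]
We prove that, for every $R\in(0,1]$ and every subsolution in $\cC_R$,
\begin{equation}\label{sup}
\sup\nolimits_{\cC_{R/2}}f^+\le C_R\big(\|f^+\|_{L^2(\cC_R)}+\|s\|_{L^q(\cC_R)}\big).
\end{equation}
By homogeneity, it suffices to show that $f\le1$ in $\cC_{R/2}$ when the sum in parentheses is at most some $\epsilon_R\in(0,1]$. Set
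\[
k_j:=1-2^{-j},\qquad r_j:=\tfrac R2(1+2^{-j}),\qquad Y_j:=\|(f-k_j)^+\|_{L^2(\cC_{r_j})}\le1.
\]
By Chebyshev's inequality, the set $E_j:=\{f>k_{j+1}\}\cap\cC_{r_j}$ has measure at most $4^{j+1}Y_j^2$. Apply Lemma~\ref{local} to $f-k_{j+1}$ with radii $r_{j+1}<r_j$, and then \eqref{fk} and H\"older's inequality:
\[
Y_{j+1}\le C_R4^j|E_j|^{\frac1N}\Big(Y_j+|E_j|^{\frac12-\frac1q}\Big)\le C_R16^jY_j^{1+\kappa},\qquad\kappa:=\frac2N-\frac2q>0.
\]
If $C_R\epsilon_R^\kappa\le16^{-1/\kappa}$, induction gives $Y_j\le16^{-j/\kappa}\epsilon_R\to0$. Hence $f\le1$ in $\cC_{R/2}$.
\end{proof}

\section{H\"older continuity}\label{sectionholder}
Fix nonnegative functions $\psi\in C_c^\infty(B_{1/2})$ of $v$ and $\varrho\in C_c^\infty((0,1)\times B_1)$ of $y$, each with integral one. For $\epsilon\in(0,\frac14]$ put $\varrho_\epsilon:=\epsilon^{-n}\varrho(\cdot/\epsilon)$. Convolution with $\varrho_\epsilon$, evaluated in $\Omega_{1/4}$, involves only values in the interior of $\Omega_{1/2}$. A bar denotes the velocity average, $\bar u:=\int u\psi\dif v$. The Poincar\'e inequality in $v$ reads
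\begin{equation}\label{poincare}
\|u-\bar u\|_{L^2(\cC_{1/2})}\lesssim\|\nabla_vu\|_{L^2(\cC_{1/2})}.
\end{equation}

\subsection{Propagation along a cone}
\begin{lemma}\label{cone}
There are a universal $\omega\in(0,\frac18]$ and a point $y_*\in\Omega_{1/4}$, depending only on $b$ and $\Lambda$, with the following property. If $u$ is a subsolution in $Q_1$ with source $S$, and $U:=\bar u*\varrho_\epsilon$, then
\[
\sup\nolimits_{\Omega_{2\omega}}U\le U(y_*)+C_\epsilon\mathcal D,\qquad
\mathcal D:=\|\nabla_vu\|_{L^2(\cC_{1/2})}+\|S\|_{L^2(\cC_{1/2})}.
\]
\end{lemma}

\begin{proof}
For $\nu\in\mathbb S^{d_1-1}$ consider the weight
\[
\psi_\nu:=\Big(1+\frac{(b-\bar b)\cdot\nu}{2\Lambda}\Big)\psi.
\]
It is nonnegative, has integral one, and satisfies $\|\psi_\nu\|_{H^1}\lesssim1$. By \eqref{nond}, for a small universal $\epsilon_1$, the set $\{|(b-\bar b)\cdot\nu|\le\epsilon_1\}$ carries at most half of the mass of $\psi$. Hence, for a universal $c_0\in(0,1]$,
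\begin{equation}\label{tilt}
\int(b\cdot\nu)\psi_\nu\dif v=\bar b\cdot\nu+\frac1{2\Lambda}\int\big((b-\bar b)\cdot\nu\big)^2\psi\dif v\ge\bar b\cdot\nu+c_0.
\end{equation}

Fix $y\in\Omega_{1/4}$ and test the inequality for $u$ against $(y',v)\mapsto\varrho_\epsilon(y-y')\psi_\nu(v)$. This gives
\[
\iint u(y',v)\,a(v)\cdot\nabla\varrho_\epsilon(y-y')\,\psi_\nu(v)\dif y'\dif v\le C_\epsilon\mathcal D.
\]
By \eqref{poincare}, replacing $u(y',v)$ with $\bar u(y')$ changes the left side by at most $C_\epsilon\mathcal D$. Therefore
\[
\partial_tU(y)+\Big(\int b\,\psi_\nu\dif v\Big)\cdot\nabla_xU(y)\le C_\epsilon\mathcal D.
\]
Choose $\nu$ with $\nabla_xU(y)=|\nabla_xU(y)|\nu$. Then \eqref{tilt} yields
\begin{equation}\label{HJ}
\partial_tU+\bar b\cdot\nabla_xU+c_0|\nabla_xU|\le C_\epsilon\mathcal D\qquad\text{in }\Omega_{1/4}.
\end{equation}

Let $t_*:=\frac1{8(1+\Lambda)}$, $y_*:=-t_*(1,\bar b)$ and $\omega:=\frac{c_0t_*}{4(1+\Lambda)}$. For $y=(t,x)\in\Omega_{2\omega}$ we have $t+t_*\ge t_*/2$ and
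\[
y-y_*=(t+t_*)(1,\bar b)+(0,x-t\bar b),\qquad|x-t\bar b|\le2\omega(1+\Lambda)\le c_0(t+t_*).
\]
So \eqref{HJ} gives $(y-y_*)\cdot\nabla U\le C_\epsilon\mathcal D$ throughout the convex set $\Omega_{1/4}$. It remains to integrate along the segment from $y_*$ to $y$.
\end{proof}

\subsection{Oscillation lemma}
\begin{lemma}\label{osc}
There are universal $\theta,\lambda_0\in(0,1)$ such that every weak solution in $Q_1$ with $0\le f\le1$ and $\|s\|_{L^q(Q_1)}\le\lambda_0$ satisfies ${\rm osc}_{\cC_\omega}f\le1-\theta$.
\end{lemma}

\begin{proof}
Let $\epsilon\in(0,\frac14]$ and $L\ge1$ be universal constants, to be chosen in Step~3, and set $\lambda_0:=e^{-L}$. Replacing $f$ by $1-f$ if necessary, we may assume that $(\bar f*\varrho_\epsilon)(y_*)\le\frac12$.

\step{1}{The logarithm has a small gradient.}
On $[0,1]$ define $\chi(\sigma):=-\frac1L\log\big(1-(1-e^{-L})\sigma\big)$. Then $\chi(0)=0$, $\chi(1)=1$, and
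\[
0<\chi'\le e^L/L,\qquad\chi''=L(\chi')^2,\qquad0\le\chi(\sigma)\le\sigma,
\]
the last bound by convexity. By Lemma~\ref{chain}, $u:=\chi(f)$ is a subsolution with values in $[0,1]$ and source $S:=\chi'(f)s$, and $\|S\|_{L^q(Q_1)}\le1/L$. Let $\phi$ be a fixed cut-off for $Q_1$, equal to one in $\cC_{1/2}$. Using $\phi^2$ in \eqref{chainrule} gives
\[
\lambda L\|\phi\nabla_vu\|_{L^2(Q_1)}^2\lesssim1+\|\phi\nabla_vu\|_{L^2(Q_1)}.
\]
Hence $\mathcal D\lesssim L^{-1/2}$, in the notation of Lemma~\ref{cone}.

\step{2}{A bound in $L^2$.}
Since $u\le f$, the function $U=\bar u*\varrho_\epsilon$ satisfies $U(y_*)\le\frac12$. By Lemma~\ref{cone},
\[
U\le\tfrac12+C_\epsilon L^{-1/2}\qquad\text{in }\Omega_{2\omega}.
\]
By Lemma~\ref{local} with $r=\frac12$ and $R=1$, the function $u$ agrees in $\cC_{1/2}$ with one that satisfies \eqref{sub} with $\cE\lesssim1$, uniformly in $L$. Thus \eqref{transl} and \eqref{poincare} give
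\[
\|u-U\|_{L^2(\cC_{1/4})}\le\|u-u*_y\varrho_\epsilon\|_{L^2(\cC_{1/4})}+\|u-\bar u\|_{L^2(\cC_{1/2})}\lesssim\epsilon^\gamma+L^{-1/2}.
\]
Consequently $\|(u-\frac12)^+\|_{L^2(\cC_{2\omega})}\le C\epsilon^\gamma+C_\epsilon L^{-1/2}$.

\step{3}{The pointwise bound.}
Applying \eqref{sup} to $u-\frac12$ with $R=2\omega$, we obtain
\[
\sup\nolimits_{\cC_\omega}u\le\tfrac12+C\epsilon^\gamma+C_\epsilon L^{-1/2}.
\]
Choose first $\epsilon$ small and then $L$ large, so that the right side is at most $\frac34$. Then $0\le f\le\chi^{-1}(\frac34)=:1-\theta$ in $\cC_\omega$.
\end{proof}

\subsection{Rescaling and conclusion}\label{zoom}
\begin{proof}[Proof of Theorem~\ref{regularity}]
We may assume $\|f\|_{L^2(Q_1)}+\|s\|_{L^q(Q_1)}\le1$.

\step{1}{The rescaled equations.}
Let $z_0=(t_0,x_0,v_0)\in Q_{\rm int}$ and $0<r\le r_0:=\frac1{4(1+\Lambda)}$. As in \cite{Zhu}, put
\[
\mathcal T_r(t,x,v):=\big(t_0+r^2t,\ x_0+r^3x+r^2t\,b(v_0),\ v_0+rv\big),\qquad Q_r(z_0):=\mathcal T_r(Q_1).
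\]
Then $Q_r(z_0)\subset Q_1$ and $B_{2r}(v_0)\subset B_1$. Moreover $Q_{\sigma r}(z_0)\subset\mathcal T_r(\cC_\sigma)$ for $0<\sigma\le1$. The function $f_r:=f\circ\mathcal T_r$ solves \eqref{FP} in $Q_1$ with coefficients $A\circ\mathcal T_r$ and $rB\circ\mathcal T_r$, and with
\[
b_r(v):=\frac{b(v_0+rv)-b(v_0)}r,\qquad s_r:=r^2s\circ\mathcal T_r.
\]
We have $|b_r|\le\Lambda$ and $|Db_r|\le\Lambda$. A change of variables in \eqref{N} shows that $b_r$ satisfies \eqref{nond} with $\alpha=1$ and the same $K$. So Theorem~\ref{bdd} and Lemma~\ref{osc} apply to these equations, with constants independent of $z_0$ and $r$. Since $q>N_1>2+3d_1+d_2$, we also have
\[
\|s_r\|_{L^q(Q_1)}\le r^{2-(2+3d_1+d_2)/q}\le r.
\]

\step{2}{Decay of the oscillation.}
Theorem~\ref{bdd}, applied to $\pm f_{r_0}$, gives $|f|\lesssim1$ in $Q_{r_0/2}(z_0)$. For $r\le r_0/2$ let $O(r):={\rm osc}_{Q_r(z_0)}f$. Lemma~\ref{osc}, applied to $(f_r-\inf f_r)/(O(r)+r/\lambda_0)$, gives
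\[
O(\omega r)\le(1-\theta)O(r)+r/\lambda_0.
\]
Since $\omega\le1-\frac\theta2$, induction yields $O(\omega^jr_0/2)\le M(1-\frac\theta2)^j$ with $M:=O(r_0/2)+\frac2{\theta\lambda_0}$. Defining $\beta\in(0,\frac13]$ by $\omega^{3\beta}=1-\frac\theta2$, we conclude that $O(r)\lesssim r^{3\beta}$ for $r\le r_0/2$.

\step{3}{The H\"older estimate.}
Let $z_0\ne z_1$ be Lebesgue points of $f$ in the interior of $Q_{\rm int}$, ordered so that $t_1\le t_0$. Define $r$ by $r^3=2(1+\Lambda)|z_1-z_0|$. If $r\le r_0/2$, then $Q_r(z_0)$ contains the past halves of small Euclidean balls centred at $z_0$ and at $z_1$. Hence
\[
|f(z_1)-f(z_0)|\le O(r)\lesssim|z_1-z_0|^\beta.
\]
If $r>r_0/2$, the final bound follows from $|f(z_0)|+|f(z_1)|\lesssim1$. Thus $f$ has a representative with $\|f\|_{C^\beta(Q_{\rm int})}\lesssim1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack. Variational methods for the kinetic Fokker-Planck equation. arXiv:1902.04037.
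\bibitem{ADGLMR} F.~Anceschi, H.~Dietert, J.~Guerand, A.~Loher, C.~Mouhot and A.~Rebucci. Poincar\'e inequality and quantitative De Giorgi method for hypoelliptic operators. arXiv:2401.12194.
\bibitem{Bo} F.~Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.
\bibitem{BM} G.~Brigati and C.~Mouhot. Introduction to quantitative De Giorgi methods. arXiv:2510.11481.
\bibitem{DG} E.~De~Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino} 3 (1957), 25--43.
\bibitem{DH} H.~Dietert and J.~Hirsch. Regularity for rough hypoelliptic equations. arXiv:2209.08077.
\bibitem{DMNZ} H.~Dietert, C.~Mouhot, L.~Niebel and R.~Zacher. Critical trajectories in kinetic geometry. arXiv:2508.14868.
\bibitem{DPL} R.~J.~DiPerna and P.-L.~Lions. Global weak solutions of Vlasov-Maxwell systems. \emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.
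\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot and A.~F.~Vasseur. Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation. arXiv:1607.08068.
\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988), 110--125.
\bibitem{GI} J.~Guerand and C.~Imbert. Log-transform and the weak Harnack inequality for kinetic Fokker-Planck equations. arXiv:2102.04105.
\bibitem{GM} J.~Guerand and C.~Mouhot. Quantitative De Giorgi methods in kinetic theory. arXiv:2103.09646.
\bibitem{Mo} J.~Moser. A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.
\bibitem{Na} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.
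\bibitem{Ni} L.~Niebel. Transfer of regularity by kinetic mollification along critical trajectories. arXiv:2605.13582.
\bibitem{NZ} L.~Niebel and R.~Zacher. On a kinetic Poincar\'e inequality and beyond. arXiv:2212.03199.
\bibitem{PP} A.~Pascucci and S.~Polidoro. The Moser's iterative method for a class of ultraparabolic equations. \emph{Commun. Contemp. Math.} 6 (2004), 395--417.
\bibitem{PS} B.~Perthame and P.~E.~Souganidis. A limiting case for velocity averaging. \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998), 591--598.
\bibitem{WZ} W.~Wang and L.~Zhang. The $C^\alpha$ regularity of a class of non-homogeneous ultraparabolic equations. \emph{Sci. China Ser. A} 52 (2009), 1589--1606.
\bibitem{Zhu} Y.~Zhu. Velocity averaging and H\"older regularity for kinetic Fokker-Planck equations with general transport operators and rough coefficients. arXiv:2010.03867.
\end{thebibliography}

\end{document}
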